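# Constant Subsidies for Envy-Freeness with Localized Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether the subsidy needed to eliminate envy must grow with the number $n$ of agents when valuations over indivisible goods are monotone but otherwise arbitrary. The best known bound is $O(\log n)$ dollars per agent, and it is open whether a constant suffices. We show that it does when the influence of each good on the population is bounded in some $\ell_p$ norm. If the $p$-th powers of the agents' largest marginal values for each good sum to at most $t$, then $O(p^2+p\log t)$ dollars per agent suffice, for any number of agents and goods. If each good matters to at most $d$ agents, $21+8\log_2 d$ dollars suffice. A total subsidy linear in $n$ suffices under a much weaker decay condition. The question for unrestricted monotone valuations remains open.

**Keywords:** fair division, envy-freeness, subsidies, monotone valuations, assignment markets.

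**JEL Classification numbers:** D63, C78, D47.

## 1 Introduction

When indivisible goods are shared, envy can often be removed only by paying some of the recipients. Normalize values so that no good ever adds more than one dollar to a bundle. With additive valuations, one dollar per agent is enough [3]. With general monotone valuations, the best known guarantee is $2+5\log_2 n$ dollars for each of the $n$ agents. It is due to Dupré la Tour, Mackenzie and Suzuki [9], who leave open whether a constant suffices. Their bound grows with the population even when each good interests only a handful of people. Is it the size of the population that drives the subsidy, or the competition for each good?

We show that the subsidy can be bounded in terms of competition alone. The *influence* of a good on an agent is the largest amount it can add to his value for a bundle. We restrict only how the influence of each good is spread across agents. An agent may care about any number of goods, and goods may be complements or substitutes in any pattern.

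Our first main result (Proposition 5) concerns goods which influence at most $d$ agents. A subsidy of $21+8\log_2 d$ per agent then eliminates envy. For $d=n$ this is the order of the bound in [9]. For fixed $d$ it is a constant.

Our second main result (Proposition 6) lets every good influence every agent. It requires only that each good's vector of influences be bounded in $\ell_p$ norm, for some finite $p$. The subsidy per agent is then again independent of the numbers of agents and goods. This covers, for instance, agents on a network of bounded degree whose interest in a good falls geometrically with distance, at any rate. Both results are optimal up to a factor depending only on the parameters of the class.

These bounds do not follow from simply ignoring uninterested agents. Such agents still envy money, so compensating one agent can force the planner to compensate a long chain of others. Two observations overcome this difficulty. First, while many goods remain unallocated, the planner can place some of them without overruling any agent on whom they have a large influence. Subsidies then rise only in small steps. Second, if the remaining goods matter to few agents, the planner needs to monitor the subsidies of equally few bundles. If these stay low, all other subsidies can be brought down afterwards by a reassignment. Alternating the two arguments gives a convergent series of costs.

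We also obtain a linear total subsidy when influence decays very slowly, and a polynomial-time version of the constant bound. We do not settle the question of [9] for all monotone valuations. When every good has influence close to one on every agent, our bound is logarithmic in $n$.

**Related literature.** Halpern and Shah [12] introduced the model. One dollar per agent suffices for additive goods [3], additive mixtures of goods and chores [15], matroid rank valuations [11] and dichotomous valuations [2]. For monotone valuations, the bound per agent was reduced from $O(n)$ [3, 13] to $O(\sqrt{n\log n})$ [8, 10], and then to $O(\log n)$ [9].

Li, Sun, Suzuki and Xing [14] prove that one dollar suffices when each good matters to two agents, and they give each good to one of those two. We do not impose that requirement, and our constant is larger. To our knowledge, no bound independent of $n$ has been published for monotone valuations with $d\ge3$.

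The closest paper is [9]. From it we take the method of allocating goods along cycles of offers, the ranking of well-subsidized bundles, and the doubling of weights. A similar cycle argument appears in [5]. Finding cycles with distinct labels through a random transversal comes from work on the rainbow cycle number [4, 1]. We recall that counting orderings has also been used to bound that number linearly, and claim no novelty for that step. Proposition 2 adapts the minimal prices of Demange, Gale and Sotomayor [7] and the decomposition argument of Demange and Gale [6]. Proposition 3 uses the duplicated-bundle argument of [10]. What we add is the selection of cycles with a separate measure for each good, the reduction to a few monitored bundles, and the resulting bounds.

## 2 The model

### 2.1 Agents, goods and influence

A planner divides a set $M$ of $m$ goods among $n$ agents. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$ and

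$$0\le v_i(S\cup\{g\})-v_i(S)\le1\qquad\text{for all }S\subseteq M,\ g\in M.$$

**Definition 1.** The *influence* of good $g$ on agent $i$ is
$$\omega_i(g)=\max_{S\subseteq M}\,[v_i(S\cup\{g\})-v_i(S)].$$
An instance has *reach* $d\ge1$ if each good has positive influence on at most $d$ agents. It has *decay* $(p,t)$, where $p,t\ge1$, if for every $\theta\in(0,1]$ each good has influence greater than $\theta$ on at most $t\theta^{-p}$ agents.

In particular, the instance has decay $(p,t)$ whenever $\sum_i\omega_i(g)^p\le t$ for every good $g$.

### 2.2 Envy-free states

The planner keeps the bundles in $n$ *positions*, indexed by $j\in[n]$.

**Definition 2.** A *state* $(B,\sigma,s)$ consists of disjoint bundles $B_1,\dots,B_n$, a bijection $\sigma$ from positions to agents, and subsidies $s_1,\dots,s_n\ge0$. It is *envy-free* if
$$\ell(j,h):=v_{\sigma(j)}(B_j)+s_j-v_{\sigma(j)}(B_h)-s_h\ge0\qquad\text{for all }j,h.$$
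It is *complete* if every good belongs to a bundle.

We call $\sigma(j)$ the owner of position $j$. The *empty state*, with empty bundles and zero subsidies, is envy-free.

**Example 1.** A single good is worth one dollar to two agents and nothing to the others. One of the two does not receive it, so he must be paid at least one dollar. All agents with an empty bundle must be paid the same amount. Hence $n-1$ agents receive at least one dollar, although the instance has reach $2$ and decay $(p,2)$ for every $p$.

### 2.3 Raising subsidies

In an envy-free state, view $\ell(j,h)$ as the length of an arc from $j$ to $h$, and let $D(j,h)$ be the length of a shortest path. Given a vector $c\ge0$, the *lift by $c$* raises each $s_j$ by

$$\delta_j=\min_r\,[c_r+D(r,j)].$$

Arc lengths become $\ell(j,h)+\delta_j-\delta_h$. The lift has two properties.

- **(L1)** We have $0\le\delta_j\le c_j$ and $\delta_h\le\delta_j+\ell(j,h)$. Thus every owner still weakly prefers his own position.
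- **(L2)** After the lift, every position $j$ is reached by a path of length zero from a position $r$ with $\delta_r=c_r$.

Property (L1) is the triangle inequality. For (L2), let $r$ attain the minimum for $j$. Then $\delta_j=c_r+D(r,j)\ge\delta_r+D(r,j)\ge\delta_j$, so equality holds throughout. Both properties remain true when some positions have no owner, and hence no outgoing arcs.

### 2.4 Allocating goods in rounds

The planner enlarges the bundles in rounds. The next result controls how much subsidies rise in a round, and where. For weights $\lambda_j$ on positions, write $\lambda(E)=\sum_{j\in E}\lambda_j$.

**Proposition 1.** *Consider an envy-free state with $k\ge1$ unallocated goods, weights $\lambda_j\ge0$, and $\epsilon\in[0,1]$. Suppose each unallocated good has influence greater than $\epsilon$ on at most $k/6$ agents. Then one can add $b\ge1$ of these goods to the bundles and obtain an envy-free state with subsidies $s'$, together with a set $E$ of positions, such that*

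$$\lambda(E)\le\frac{6b}{k}\lambda([n]),\qquad
s'_j\le\begin{cases}\max\{s_j,1\}+\epsilon&\text{if }j\in E,\\ \max\{s_j,1+\epsilon\}&\text{if }j\notin E.\end{cases}$$

**The proof of Proposition 1** is in Appendix A.

It follows that, for every $C\ge2$,

$$\max\{s'_j,C\}\le\max\{s_j,C\}+\epsilon\,\mathbf 1_{\{j\in E\}}.\tag{1}$$

For $\epsilon=1$ the hypothesis is vacuous, and the statement is essentially the round of [9].

### 2.5 Monitoring few positions

Putting weight on all $n$ positions would cost a factor $\log n$. We now show that far fewer positions need to carry weight.

**Proposition 2.** *Let $(B,\sigma,s)$ be envy-free with all subsidies at most $C$. Let $I$ be a set of agents such that no unallocated good has positive influence on an agent outside $I$. There is a set $Z$ of $|I|$ positions with the following property.*

*Suppose $(B',\sigma',s')$ is envy-free, $B'_j\supseteq B_j$ for all $j$, and $s'_j\le C+\gamma$ for all $j\in Z$, where $\gamma\ge0$. Then the bundles $B'$ admit an envy-free state with all subsidies at most $C+\gamma$.*

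**Proof:** Call the agents outside $I$ *outsiders*. We first construct subsidies $\tilde s\in[0,C]^n$ and an injection $\pi$ from outsiders to positions such that:

- each outsider $i$ maximizes $v_i(B_j)+\tilde s_j$ at $j=\pi(i)$;
- $\tilde s_j=C$ at every position not used by $\pi$.

Start from $(B,\sigma,s)$, remove the agents in $I$, and lift by $c_j=C-s_j$. Call the resulting subsidies $\tilde s$. By (L1), the first condition holds.

Suppose an unoccupied position $z$ has subsidy below $C$. By (L2), a simple path of length zero leads to $z$ from a position with subsidy $C$. Move each outsider on this path to the next position. Each of them is indifferent, $z$ is filled, and the vacated position has subsidy $C$. Now lift again by $C-\tilde s$, and repeat. Each step reduces the number of unoccupied positions with subsidy below $C$, so the process ends with both conditions satisfied. Let $Z$ be the set of unoccupied positions.

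Now consider $(B',\sigma',s')$. Outsiders value $B'_j$ and $B_j$ equally. Define
$$U=\{j:s'_j>\tilde s_j+\gamma\}.$$
Since $\tilde s=C$ on $Z$, the set $U$ is disjoint from $Z$. Every $j\in U$ therefore equals $\pi(i)$ for some outsider $i$. For this agent and any $h\notin U$,

$$v_i(B'_j)+s'_j>v_i(B_j)+\tilde s_j+\gamma\ge v_i(B_h)+\tilde s_h+\gamma\ge v_i(B'_h)+s'_h.$$

So his position under $\sigma'$ lies in $U$. The $|U|$ agents in $\pi^{-1}(U)$ thus own exactly the positions in $U$.

Return these agents to their positions under $\pi$, and replace each subsidy by $\min\{s'_j,\tilde s_j+\gamma\}$. A reassigned agent receives the subsidy $\tilde s_{\pi(i)}+\gamma$, while no position $j$ pays more than $\tilde s_j+\gamma$. Hence he envies no one. Every other agent keeps his bundle and subsidy, and no subsidy has increased. The new state is envy-free, with subsidies in $[0,C+\gamma]$. $\square$

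The set $Z$ need not consist of the positions held by the agents in $I$. It consists of those the outsiders would leave over if they were alone. This choice is why the final bound is $C+\gamma$, with no further loss, and it allows us to apply the Proposition repeatedly.

To treat agents whose interest is small but positive, we need a stability result. We use the following theorem of Halpern and Shah [12]. Assign given bundles so as to maximize the sum of values, and give the arc $(j,h)$ the gain $v_{\sigma(j)}(B_h)-v_{\sigma(j)}(B_j)$. Paying each position the largest gain of a simple path starting there, including the empty path, yields an envy-free state.

**Proposition 3.** *Let $(B,\sigma,s)$ be envy-free for valuations $\hat v$, with subsidies at most $C$. If $0\le v_i(B_j)-\hat v_i(B_j)\le\eta_j$ for all $i,j$, then the same bundles admit an envy-free state for $v$ with subsidies at most $C+2\sum_j\eta_j$.*

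**Proof:** Take an assignment maximizing the sum of $v$-values, and let $W$ be that sum. Let $\hat W\le W$ be the sum of $\hat v$-values under $\sigma$.

Consider a nonempty simple path from $x$ to $y$ with gain $G$ in the maximizing assignment. Move each owner on the path, except the last, to the next position. The resulting map from agents to positions uses $y$ twice, omits $x$, and has $v$-value $W+G$.

Summing the envy-freeness inequalities of $(B,\sigma,s)$ shows that the $\hat v$-value of this map is at most $\hat W+s_x-s_y\le W+C$. Its $v$-value exceeds its $\hat v$-value by at most $2\sum_j\eta_j$. Thus $G\le C+2\sum_j\eta_j$, and the theorem of Halpern and Shah applies. $\square$

### 2.6 The cost of a phase

A *phase* is a sequence of rounds during which the planner monitors the same positions.

**Proposition 4.** *Consider an envy-free state with subsidies at most $C$, where $C\ge2$, and a set $R$ of $K\ge1$ unallocated goods. Fix $\theta\ge0$, $\epsilon\in[0,1]$ and $\kappa\in[1,K]$. Let $I$ be the set of agents on whom some good in $R$ has influence greater than $\theta$. Suppose each good in $R$ has influence greater than $\epsilon$ on at most $\kappa/6$ agents.*

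*Then there is an envy-free state with fewer than $\kappa$ unallocated goods and all subsidies at most*

$$C+\epsilon\log_2\!\big(\max\{|I|,1\}\,(K+1)^6\big)+2\theta K.$$

**Proof:** Set $\hat v_i(S)=v_i(S\setminus R)$ for $i\notin I$, and $\hat v_i=v_i$ for $i\in I$. These valuations are monotone, their influences are no larger than those of $v$, and the current state is envy-free for them. Let $Z$ be given by Proposition 2 for $\hat v$.

Start with weight $1$ on each position in $Z$ and weight $0$ elsewhere. While $k\ge\kappa$ goods remain, apply Proposition 1 for $\hat v$ and double the weights in $E$. By (1), we always have

$$s_j\le C+\epsilon\log_2\lambda_j\qquad\text{for }j\in Z.$$

A round that allocates $b$ of $k$ goods multiplies the total weight by at most

$$1+\frac{6b}{k}\le\Big(1+\frac bk\Big)^6\le\Big(\frac{k+1}{k-b+1}\Big)^6.$$

These factors telescope, so the final total weight is at most $|I|(K+1)^6$. Proposition 2 therefore applies with
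$$\gamma=\epsilon\log_2\big(\max\{|I|,1\}(K+1)^6\big).$$
It gives an envy-free state for $\hat v$, with bundles $B'$ and all subsidies at most $C+\gamma$. Finally, apply Proposition 3 with $\eta_j=\theta|B'_j\cap R|$. These numbers sum to at most $\theta K$. $\square$

## 3 Goods with Bounded Reach

We first consider instances in which goods are the edges of a hypergraph on the agents. Edges may be repeated, and degrees are unrestricted.

**Proposition 5.** *Every instance with reach $d$ has a complete envy-free state in which each subsidy is at most $21+8\log_2d$.*

**Proof:** Start from the empty state. While at least $6d$ goods remain, apply Proposition 1 with $\epsilon=0$ and arbitrary weights. All subsidies stay at most $1$.

Let $K\le6d-1$ be the number of goods left. If $K\ge1$, apply Proposition 4 with $C=2$, $\theta=0$ and $\epsilon=\kappa=1$. Since $|I|\le dK\le6d^2$, we obtain a complete envy-free state with subsidies at most

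$$2+\log_2\big(6d^2(6d)^6\big)<21+8\log_2d.\qquad\square$$

The first half of the proof also shows that one dollar per agent suffices if the planner may withhold fewer than $6d$ goods. Placing those last goods can change the subsidies of all $n$ agents. Proposition 2 ensures that the size of the change depends only on $d$.

## 4 Goods with Decaying Influence

We now allow each good to matter to everyone. The planner proceeds in phases, each of which reduces the number of unallocated goods below its square root.

**Proposition 6.** *Every instance with decay $(p,t)$ has a complete envy-free state in which each subsidy is at most*

$$5+240p^2+40p\log_2(6t).$$

**Proof:** Start from the empty state with $C=2$, and put $K_0=(6t)^4$. In a phase starting with $K$ unallocated goods, use $\theta=K^{-2}$. Then
$$|I|\le tK^{2p+1}\qquad\text{and}\qquad2\theta K=2/K.$$
For every real $K\ge K_0$, we have $t\le K^{1/4}$ and $(K+1)^6\le2K^6\le K^{6+1/4}$. Hence

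$$tK^{2p+1}(K+1)^6\le K^{10p}.\tag{2}$$

*Phases with $K\ge K_0$.* Take $\kappa=\sqrt K$ and $\epsilon=K^{-1/(4p)}$. Each good has influence greater than $\epsilon$ on at most $tK^{1/4}\le\kappa/6$ agents, so Proposition 4 applies. Write $z=(\log_2K)/(4p)$. By (2), the bound on subsidies increases by at most

$$10p\,K^{-1/(4p)}\log_2K+\frac2K=40p^2z2^{-z}+\frac2K.$$

From one such phase to the next, $z$ falls by a factor of at least two. Moreover, $z2^{-z}\le\min\{z,2/z\}$. The terms $z2^{-z}$ with $z\le1$ therefore sum to at most $2$, and those with $z>1$ to at most $4$. The terms $2/K$ sum to less than $1$, since $K$ at least halves and $K\ge6^4$. Together, these phases increase the bound by at most $240p^2+1$.

*The last phase.* If $1\le K<K_0$ goods remain, take $\epsilon=\kappa=1$. The left side of (2) is increasing in $K$, so it is at most $K_0^{10p}$. Proposition 4 allocates all remaining goods and increases the bound by at most $40p\log_2(6t)+2$.

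Adding both increases to the initial value $2$ gives the result. $\square$

By Example 1, the dependence on $n$ and $m$ is optimal, both for individual subsidies and for their sum.

**Example 2.** Agents are the vertices of a network with maximum degree $\Delta$, and each good is located at a vertex. Its influence on an agent at distance $r$ is at most $q^r$, where $q<1$. Choose $p\ge1$ with $\Delta q^p\le1/2$. Then

$$\sum_i\omega_i(g)^p\le\sum_{r\ge0}(\Delta q^p)^r\le2.$$

The subsidy per agent is bounded by a function of $\Delta$ and $q$, whatever the size of the network and the number of goods at each vertex.

One could try instead to find a partition whose bundles all have nearly equal value for every agent, as in [8]. This cannot give our bounds. There are binary additive instances in which every partition leaves a difference of $\Omega(\sqrt n)$ for some agent [16]. Taking $n=d$ rules out a bound of $o(\sqrt d)$ by that method. Scaling the same instances by $n^{-1/p}$ gives decay $(p,1)$ and differences of order $n^{1/2-1/p}$, which are unbounded for $p>2$.

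## 5 Robustness and Extensions

### 5.1 Slowly decaying influence

If the planner cares only about her total expenditure, polynomial decay is unnecessary. For $j\le n$, let $w_j$ be the maximum, over goods, of the $j$-th largest influence of that good. Put $w_j=0$ for $j>n$.

**Proposition 7.** *Every instance has a complete envy-free state with total subsidy at most*

$$2n+18n\sum_{j=1}^n\frac{w_j}{j}.$$

**Proof:** Start from the empty state. When $k$ goods remain, apply Proposition 1 with all weights equal to $1$ and $\epsilon=w_{\lfloor k/6\rfloor+1}$. Its hypothesis holds by the definition of $w$.

Let $f(k)=w_{\lfloor k/6\rfloor+1}/k$, which is nonincreasing. By (1), a round allocating $b$ goods increases $\sum_j\max\{s_j,2\}$ by at most

$$6nb\,f(k)\le6n\sum_{h=k-b+1}^{k}f(h).$$

The final total is therefore at most $2n+6n\sum_{k\ge1}f(k)$. In this sum, the coefficient of $w_1$ is $1+\frac12+\dots+\frac15<3$. For $j\ge2$, the coefficient of $w_j$ is at most $1/(j-1)\le2/j$. $\square$

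A linear total subsidy thus suffices as soon as $w_j=O((\log j)^{-1-\xi})$ for some fixed $\xi>0$.

### 5.2 Computation

The proofs above establish existence. A slightly weaker guarantee can be computed efficiently.

**Proposition 8.** *Suppose the planner has value-query access to the valuations, and knows $p$, $t$ and upper bounds on the influences that satisfy decay $(p,t)$. A deterministic algorithm finds a complete envy-free state with subsidies $O((p+\log t)^2)$, using a number of queries and arithmetic operations polynomial in $n$ and $m$.*

**Proof:** Our arguments use influences only as upper bounds on marginal values, so the known bounds can replace them. Apart from Step 2 of Appendix A, all operations reduce to sorting, shortest paths and assignment problems.

In a phase starting with $K$ goods, put $A=\lceil4\ln(K+1)\rceil\ge3$. Use $\tau=A/k$ in Appendix A instead of $3/k$. This replaces the constant $6$ by $2A$ in Propositions 1 and 4.

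If $\tau>1$, a loop is admissible. Otherwise, in the random digraph of Step 2, a given good has no outgoing arc with probability at most

$$(1-\tau)^{k-1}\le e^{-A/2}\le(K+1)^{-2}.$$

The expected number of such goods is less than one. After fixing any of the draws, this expectation is still a sum of polynomially many explicit products. Fixing the draws one at a time without increasing it gives a digraph in which every vertex has an outgoing arc. That digraph contains the required cycle.

Now follow the proof of Proposition 6, rounding $\epsilon$ up to a power of $1/2$. A square-root phase is available when $2At\le K^{1/4}$. This holds for all $K\ge K_1$, where $K_1=O(t^5)$. Such a phase costs

$$O\big(\epsilon(p\log K+\log^2K)\big)+2/K=O\big(p^2(z+z^2)2^{-z}\big)+2/K.$$

Since $z$ at least halves between phases, these costs sum to $O(p^2)$. The last phase costs $O(p\log K_1+\log^2K_1)$. Every round allocates a good, so there are at most $m$ rounds. $\square$

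## 6 Conclusions

With monotone valuations, a constant subsidy per agent eliminates envy whenever the influence of each good is bounded in some fixed $\ell_p$ norm. When each good concerns at most $d$ agents, the subsidy is at most logarithmic in $d$, however large the population. A linear total subsidy requires only slightly more than logarithmic decay of influence.

The general question of [9] remains open, and our results narrow down where a counterexample could lie. Any family of instances requiring unbounded subsidies must violate every fixed decay condition $(p,t)$. We also do not know whether one dollar suffices for reach three, or whether the constant bound survives when each good must go to an agent it influences.

## A Proof of Proposition 1

**Step 1: roots and rankings.** First lift by $c_j=\max\{1-s_j,0\}$. This leaves each subsidy at most $\max\{s_j,1\}$. From now on, $s$, $\ell$ and $D$ refer to the lifted state. Call a position a *root* if its subsidy is at least $1$, and let $X$ be the set of roots. By (L2), every position $j$ has a root $\rho(j)$ with $D(\rho(j),j)=0$.

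For a root $x$ and an unallocated good $g$, define

$$\alpha_j(x,g)=v_{\sigma(j)}(B_x\cup\{g\})+s_x-v_{\sigma(j)}(B_j)-s_j.$$

This is the envy that the owner of $j$ would feel if $g$ were added to $B_x$. Envy-freeness and monotonicity give

$$\alpha_j(x,g)\le\omega_{\sigma(j)}(g)\le1,\qquad\alpha_x(x,g)\ge0.$$

Define the *bid* of a root $r$ by

$$\beta_r(x,g)=\max_j\,[\alpha_j(x,g)-D(r,j)].$$

For each pair $(x,g)$, rank the roots by decreasing bid, breaking ties in favor of the smaller index.

Let $H_g=\{\rho(j):\omega_{\sigma(j)}(g)>\epsilon\}$, so that $|H_g|\le k/6$. Let $\mu_g$ be the average of two probability measures on $X$: the uniform measure on $H_g$, and the measure proportional to $\lambda$. If either is undefined, replace it by any probability measure on $X$.

Put $\tau=3/k$. A root $r$ is *admissible* for $(x,g)$ if the set $P$ of roots ranked before it satisfies $\mu_g(P)<\tau$. The admissible roots form an initial segment of the ranking, of measure at least $\min\{\tau,1\}$. Every element of $H_g$ has measure at least $1/(2|H_g|)\ge\tau$. Hence, when $r$ is admissible,

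$$P\cap H_g=\emptyset\qquad\text{and}\qquad\lambda(P)\le2\tau\lambda([n]).\tag{3}$$

**Step 2: a closed walk with distinct goods.** We claim that there are roots $x_1,\dots,x_b$ and distinct unallocated goods $g_1,\dots,g_b$, with $b\ge1$, such that $x_{a+1}$ is admissible for $(x_a,g_a)$ for all $a$. Here $x_{b+1}=x_1$.

If $\tau>1$, every root is admissible and a loop suffices. Otherwise $k\ge3$. Draw a root $y_g$ from $\mu_g$, independently for each unallocated good. Form a digraph on these goods, with an arc from $g$ to $g'\ne g$ when $y_{g'}$ is admissible for $(y_g,g')$.

Fix an ordering of the goods and reveal the draws in that order. Each successive arc is present with conditional probability at least $\tau$. Since $k!>(k/3)^k$, the expected number of directed Hamiltonian paths is at least

$$k!\,\tau^{k-1}>k/3\ge1.$$

Some outcome therefore has two different Hamiltonian paths. An acyclic digraph has at most one, so this outcome contains a directed cycle. The roots $y_g$ along that cycle give the claimed walk.

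**Step 3: shortening the walk.** Say that step $a$ *skips* the roots ranked before $x_{a+1}$ for $(x_a,g_a)$. If a root occurs twice in the walk, keep only the part between two occurrences. If the roots are distinct but a step skips one of them, that root is also admissible. Redirecting the step to it gives a shorter closed walk. We may thus assume that the roots of the walk are distinct and that none of them is skipped.

Let $E$ be the set of all skipped roots, and put $Y=X\setminus E$. By (3),

$$\lambda(E)\le2b\tau\lambda([n])=\frac{6b}{k}\lambda([n]).$$

The roots of the walk lie in $Y$, and $x_{a+1}$ is the first element of $Y$ in the ranking for $(x_a,g_a)$.

**Step 4: the new subsidies.** Put

$$\delta_j=\min\Big\{\epsilon,\ \min_{r\in Y}D(r,j)\Big\}.$$

This is the lift by the vector equal to $0$ on $Y$ and to $\epsilon$ elsewhere. A position off the walk keeps its bundle and receives the subsidy $s_j+\delta_j$.

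For a step $(x,g,r)=(x_a,g_a,x_{a+1})$, write $\beta=\beta_r(x,g)$ and $\alpha_j=\alpha_j(x,g)$. Since $x\in Y$, we have $0\le\beta_x(x,g)\le\beta\le1$. Give position $x$ the bundle $B_x\cup\{g\}$ and the subsidy $s_x-\beta\ge0$.

Subsidies in $Y$ have not risen. Those in $E$ have risen by at most $\epsilon$, and those outside $X$ remain below $1+\epsilon$. Together with the initial lift, this gives the bounds on $s'$ in the Proposition.

We next show that no new position offers the former owner of $j$ more than

$$u_j:=v_{\sigma(j)}(B_j)+s_j+\delta_j.$$

For unchanged bundles, this is (L1). For the enlarged bundle of the step $(x,g,r)$, we must show that

$$\alpha_j-\beta\le\delta_j.\tag{4}$$

No root in $Y$ bids more than $\beta$, so $\alpha_j-\beta\le D(r',j)$ for every $r'\in Y$. It remains to check that $\alpha_j-\beta\le\epsilon$. If $\omega_{\sigma(j)}(g)\le\epsilon$, this follows from $\alpha_j\le\epsilon$ and $\beta\ge0$. Otherwise $\rho(j)\in H_g$. By (3), this step does not skip $\rho(j)$, so $\beta\ge\beta_{\rho(j)}(x,g)\ge\alpha_j$. This proves (4).

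**Step 5: the new owners.** For each step $(x,g,r)$, choose $j$ attaining $\beta=\alpha_j-D(r,j)$, and choose a simple shortest path from $r$ to $j$. By (4),

$$D(r,j)=\alpha_j-\beta\le\delta_j\le D(r,j).$$

Equality holds throughout. Since $\delta_r=0$, (L1) then forces $\delta_{h'}=\delta_h+\ell(h,h')$ on every arc $(h,h')$ of the path. In particular, $\delta_h=D(r,h)$ at each of its positions.

The paths of different steps are disjoint. Indeed, suppose that the paths starting at $r$ and $r'\ne r$ share a position $h$. Then $D(r,h)=\delta_h=D(r',h)$. For the step $(x,g,r)$, whose path ends at $j$, this gives

$$\beta_{r'}(x,g)\ge\alpha_j-D(r',h)-D(h,j)=\beta_r(x,g).$$

As $r$ is ranked first in $Y$, the tie-breaking rule implies $r<r'$. The other step gives $r'<r$, a contradiction. Every root of the walk starts one of these paths, so no other position on a path has an enlarged bundle.

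Along each path, move every owner except the last to the next position. Give the last owner the enlarged bundle of that step. The vacated positions are the roots of the walk, which are exactly the enlarged positions. The result is therefore a bijection.

By the equalities above, the former owner of each position $j$ now obtains exactly $u_j$, whether or not he has moved. By Step 4, no position offers him more. The new state is envy-free and allocates $b$ additional goods. $\square$
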